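\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}

\title[Rational approximations with prescribed growth]
{Rational approximations with prescribed growth from a single congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi$ be irrational. Fischler and Rivoal have shown that the asymptotic
behaviour of integers $u_n$ and of linear forms $u_n\xi-v_n$ can be prescribed
simultaneously, in the range allowed by the irrationality exponent of $\xi$.
We prove their theorem in a few lines: the integers $u_n$ and $v_n$ are obtained
from one application of the pigeonhole principle and one linear congruence.
The same construction also settles what happens at the boundary of this range.
\end{abstract}

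\maketitle

\section{Introduction}

Many irrationality proofs, following Ap\'ery's~\cite{apery} for $\zeta(3)$, produce
small linear forms $u_n\xi-v_n$ with integer coefficients of controlled size.
Such forms also give information on the irrationality exponent $\mu(\xi)$.
Recall that $\mu(\xi)\in[2,+\infty]$ is the infimum of those $\mu$ for which
$$
\Big|\xi-\frac pq\Big|>\frac1{q^{\mu}}
$$
whenever $p$, $q$ are integers and $q$ is large enough. The usual tool is the
following (see~\cite{FR}, Lemma~1); we quote it only as motivation.

\begin{Lemma}\label{lemusual}
Let $\xi$ be a real irrational number and $0<\alpha<1<\beta$. If some integers
$u_n$, $v_n$ satisfy $\lim|u_n\xi-v_n|^{1/n}=\alpha$ and
$\limsup|u_n|^{1/n}\le\beta$, then $\mu(\xi)\le 1-\frac{\log\beta}{\log\alpha}$.
\end{Lemma}

Fischler and Rivoal~\cite{FR} found that this lemma has a converse.

\begin{Th}[Fischler--Rivoal]\label{thgeom}
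Let $\xi$ be a real irrational number and $0<\alpha<1<\beta$. If
$\mu(\xi)<1-\frac{\log\beta}{\log\alpha}$, one can find integers $u_n$, $v_n$ with
$$
\lim_{n\to+\infty}\frac{u_n}{\beta^n}
=\lim_{n\to+\infty}\frac{u_n\xi-v_n}{\alpha^n}=1.
$$
\end{Th}

This is the case $Q_n=\beta^n$, $\eps_n=\alpha^n$,
$\mu=1-\frac{\log\beta}{\log\alpha}$ of their main result (\cite{FR}, Theorem~2),
in which the two rates need not be regular in any way. Here and below, $o(1)$
stands for a sequence with limit $0$ as $n\to+\infty$.

\begin{Th}[Fischler--Rivoal]\label{thmain}
Let $\xi$ be a real irrational number and $\mu>\mu(\xi)$ a real number.
Suppose that positive real numbers $Q_n$ and $\eps_n$ satisfy
$$
Q_n\to+\infty,\qquad \eps_n\to0\qquad\mbox{and}\qquad
\eps_n\ge Q_n^{-\frac1{\mu-1}+o(1)}.
$$
Then one can find integers $u_n$, $v_n$ with
\begin{equation}\label{eqconcl}
\lim_{n\to+\infty}\frac{u_n}{Q_n}
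=\lim_{n\to+\infty}\frac{u_n\xi-v_n}{\eps_n}=1.
\end{equation}
\end{Th}

The purpose of this text is to give a short and self-contained proof of
Theorem~\ref{thmain}. We take the reduced fraction $p/q$ given by Dirichlet's
theorem with the bound $q\le Q_n/\log Q_n$, and we solve
$$
u_np-v_nq=\lfloor q\eps_n\rfloor\qquad\mbox{with}\qquad Q_n\le u_n<Q_n+q.
$$
These integers satisfy~\eqref{eqconcl}. Their definition involves neither
$\mu$ nor $\mu(\xi)$.

\bigskip

The original proof depends on a lemma (\cite{FR}, Lemma~2) established with Farey
fractions in the course of proving Lemma~7.3 of~\cite{edd}. That lemma is a
dichotomy with two auxiliary constants. These are made to tend slowly to $1$, and
one branch of the dichotomy is then excluded by contradiction. As reported
in~\cite{FR}, an easier variant appears in~\cite{restricted} (Lemma~5), but it
locates $u_n$ and $u_n\xi-v_n$ only up to factors $2$ and $3$.
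Fischler, Hussain, Kristensen and Levesley~\cite{FHKL} later obtained a
multivariate analogue from Minkowski's theorem on successive minima; it holds almost
everywhere, and up to logarithmic factors. One could also derive
Theorem~\ref{thmain} from the transference between homogeneous and inhomogeneous
approximation (\cite{Cassels}, Chapter~V, Theorem~XVII; \cite{BL}, Lemma~3), which
leaves the work to the geometry of numbers. We use none of these results, nor
continued fractions, and there are no cases to distinguish.

\bigskip

The idea of replacing $\xi$ with a fraction $p/q$ and solving a congruence
modulo $q$ is classical. It is the textbook proof of Chebyshev's theorem on
inhomogeneous approximation, and of the density of the multiples of $\xi$
modulo~$1$ (\cite{Khinchin}, Theorem~24; \cite{HW}, Theorem~440). Our contribution
is to observe that it yields all of Theorem~\ref{thmain}, provided that the bound
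on $q$ is taken slightly below $Q_n$ and the solution is chosen next to $Q_n$.

\bigskip

Section~\ref{secproof} contains the complete proof of Theorem~\ref{thmain}, and
hence of Theorem~\ref{thgeom}. In \S~\ref{seccritical}, which is a complement, we
use the same construction to weaken the assumption on $\eps_n$, and we show that
the resulting statement is sharp.

\section{Proof of Theorem~\ref{thmain}}\label{secproof}

We need only Dirichlet's theorem, whose usual proof we include.

\begin{Lemma}[Dirichlet]\label{lemdir}
Let $\xi$ be a real irrational number. For any real $N\ge1$ there are coprime
integers $p$, $q$ with $1\le q\le N$ and $|q\xi-p|\le1/N$.
\end{Lemma}

\begin{proof}
Put $M=\lfloor N\rfloor$. The fractional parts of $\xi,2\xi,\ldots,M\xi$ cut
$[0,1]$ into $M+1$ intervals. Each has a length of the form $|q\xi-p|$ with
$1\le q\le M$, and the shortest has length at most $1/(M+1)<1/N$. Dividing $p$
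and $q$ by their greatest common divisor preserves both bounds.
\end{proof}

We now turn to the theorem itself.

\begin{proof}[Proof of Theorem~\ref{thmain}]
Fix $\nu$ with $\mu(\xi)<\nu<\mu$. There is a constant $c>0$ such that
\begin{equation}\label{eqlower}
|q\xi-p|\ge c\,q^{1-\nu}\quad\mbox{for all integers $p$ and $q\ge1$};
\end{equation}
this follows from the definition of $\mu(\xi)$ for large $q$, and from the
irrationality of $\xi$ for the finitely many other values of $q$.

We write $Q$, $\eps$ for $Q_n$, $\eps_n$, and we may assume $Q\ge3$.
Lemma~\ref{lemdir} gives coprime integers $p$, $q$ with
$$
1\le q\le\frac{Q}{\log Q}\qquad\mbox{and}\qquad|q\xi-p|\le\frac{\log Q}{Q}.
$$
By~\eqref{eqlower} we have $q\ge(cQ/\log Q)^{1/(\nu-1)}$, so that $q\eps$ grows at
least like a positive power of~$Q$:
\begin{equation}\label{eqlarge}
q\eps\ge Q^{\frac1{\nu-1}-\frac1{\mu-1}+o(1)}.
\end{equation}
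Since $p$ is invertible modulo $q$, one of the $q$ consecutive integers $u$ in
$[Q,Q+q)$ satisfies $up\equiv\lfloor q\eps\rfloor\pmod q$. Write
$up-vq=\lfloor q\eps\rfloor$ with an integer $v$. Then $u/Q\to1$ because
$q/Q\to0$, and
\begin{equation}\label{eqid}
q(u\xi-v)=(up-vq)+u(q\xi-p).
\end{equation}
On the right, the first term is within $1$ of $q\eps$, and the second has absolute
value at most $2\log Q$ since $0<u<2Q$. Therefore
$$
\Big|\frac{u\xi-v}{\eps}-1\Big|\le\frac{1+2\log Q}{q\eps},
$$
which tends to $0$ by~\eqref{eqlarge}. Thus $u_n=u$ and $v_n=v$
satisfy~\eqref{eqconcl}.
\end{proof}

\section{Consequences for the critical exponent}\label{seccritical}

Theorem~\ref{thmain} does not cover the value $\mu=\mu(\xi)$. Replacing $\log Q$
with a quantity adapted to $\eps$ gives the following statement, in which this
value is allowed.

\begin{Th}\label{thsharp}
Let $\xi$ be a real irrational number and $\mu\ge2$ a real number. Put
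$\tau=\frac1{\mu-1}$. The following properties are equivalent:
\begin{enumerate}
\item[$(i)$] There is a constant $c>0$ such that $|q\xi-p|\ge c\,q^{1-\mu}$ for all
integers $p$ and $q\ge1$.
\item[$(ii)$] Whenever positive real numbers $Q_n$ and $\eps_n$ satisfy
$Q_n\to+\infty$, $\eps_n\to0$ and $\eps_nQ_n^{\tau}\to+\infty$, there are integers
$u_n$, $v_n$ for which~\eqref{eqconcl} holds.
\end{enumerate}
\end{Th}

For instance, the badly approximable numbers are exactly those for which the
condition $\eps_nQ_n\to+\infty$ is always sufficient.

\begin{proof}
Assume $(i)$. We omit the index $n$ again and put $L=(\eps Q^{\tau})^{1/3}$. Then
$L\to+\infty$, and $1\le L\le Q$ for large $n$ because $\tau\le1$. Define $p$, $q$,
$u$, $v$ as in \S~\ref{secproof}, with $L$ in place of $\log Q$. By $(i)$ we have
$q\ge(cQ/L)^{\tau}$, so that $q\eps\ge c^{\tau}L^{3-\tau}\ge c^{\tau}L^2$. The choice
of $u$ and the identity~\eqref{eqid} now give
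$$
0\le\frac uQ-1\le\frac1L\qquad\mbox{and}\qquad
\Big|\frac{u\xi-v}{\eps}-1\Big|\le\frac{1+2L}{q\eps}\le\frac{3}{c^{\tau}L},
$$
and $(ii)$ follows.

Assume now that $(i)$ fails. Then there are integers $p_n$ and $q_n\ge1$ such that
$\delta_n=q_n\xi-p_n$ satisfies $q_n^{\mu-1}\delta_n\to0$. In particular
$\delta_n\to0$; as $\xi$ is irrational, we have $\delta_n\ne0$ and
$q_n\to+\infty$. Let
$$
Q_n=\frac1{4|\delta_n|}\qquad\mbox{and}\qquad\eps_n=\frac1{2q_n}.
$$
Then $Q_n\to+\infty$, $\eps_n\to0$ and
$\eps_nQ_n^{\tau}=\frac12(4q_n^{\mu-1}|\delta_n|)^{-\tau}\to+\infty$.
If integers $u_n$, $v_n$ satisfied~\eqref{eqconcl}, the identity~\eqref{eqid} would
give
$$
u_np_n-v_nq_n=q_n(u_n\xi-v_n)-u_n\delta_n=\frac12\pm\frac14+o(1).
$$
For large $n$ this integer would lie strictly between $0$ and $1$. Hence $(ii)$
fails too.
\end{proof}

\end{document}
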